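# A shape equivalence that is not a strong shape equivalence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a map of Tychonoff spaces that is a shape equivalence but not a strong shape equivalence. The construction iterates the Reedy factorization of Barnea and Schlank $\omega_1$ times. In the positive direction, we prove that every shape equivalence of continua is a pointed shape equivalence, and that every shape equivalence of finite-dimensional compact Hausdorff spaces is strong.

## 1. Introduction

A map $f:X\to Y$ of topological spaces is a *shape equivalence* if $f^*:[Y,P]\to[X,P]$ is bijective for every metric ANR $P$. It is a *strong shape equivalence* if, in addition:

**(S)** For all maps $g,g':Y\to P$ to an ANR and every homotopy $\tau$ from $gf$ to $g'f$, there is a homotopy $\sigma$ from $g$ to $g'$ such that $\sigma\circ(f\times\mathrm{id})\simeq\tau$ relative to the ends.

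These are the maps that become invertible in the shape category and the strong shape category, respectively [MS, DN, Ma]. CW complexes may be used in place of ANRs.

**Problem.** Is every shape equivalence a strong shape equivalence?

The problem goes back to questions of Chapman–Siebenmann [CS] and Edwards–Hastings [EH]. See [DS1, DS2] for compacta and [DN, Ma] for general spaces. The best previous results I know are positive.

- Compact metric spaces of the same shape have the same strong shape [EH, DS1]. This does not show that a given equivalence is strong.
- For pointed connected finite-dimensional metric compacta, the two kinds of equivalence agree; see Melikhov [Me, Theorem 3.9]. That argument starts from an isomorphism of homotopy pro-groups. Whether an *unpointed* equivalence gives such an isomorphism is a separate question, studied by Dydak and Geoghegan [DG].

We answer the problem for general spaces in the negative.

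**Theorem A.** *There is a shape equivalence between Tychonoff spaces that is not a strong shape equivalence.*

We also settle the base point question for compact spaces.

**Theorem B.** *Let $f:X\to Y$ be a shape equivalence of compact Hausdorff spaces.*

1. *If $X$ is connected, then $f:(X,x)\to(Y,f(x))$ is a pointed shape equivalence for every $x\in X$. No dimension hypothesis is needed.*
2. *If $X$ has finite shape dimension, then $f$ is a strong shape equivalence. No connectedness hypothesis is needed.*

The problem restricted to infinite-dimensional compacta is not decided here.

### Method

Barnea and Schlank [BS] represent pro-morphisms by strictly increasing reindexings and factor them by induction over matching objects. We use this construction for a different purpose. When the matching objects are connected, it produces *open surjections* of inverse limit spaces. An $\omega_1$-fold iteration then gives spaces on which every map to an ANR factors through a countable stage.

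Both theorems concern well-ordered families of group elements such that

$$t_\beta\ \text{ commutes with }\ t_\gamma t_\delta t_\gamma^{-1}\qquad(\beta<\gamma<\delta).\tag{R}$$

The transpositions $t_\beta=(*\;\beta)$ are an example. For Theorem A we construct such families in a group of maps from a simply connected tower of finite complexes. For Theorem B we show that finiteness forces the analogous elements of fundamental groups to repeat modulo suitable subgroups.

## 2. Special fibrations and open maps

In Sections 2–5, simplicial sets are pointed, and pro-objects are pro-objects of pointed simplicial sets. A tower is an inverse sequence indexed by $n\ge0$. A natural transformation of towers $X\to Y$ is a *special fibration* if every matching map

$$X_n\to Y_n\times_{Y_{n-1}}X_{n-1}$$

is a Kan fibration, where terms of index $-1$ are points. We use three facts from [BS].

- **(F1)** A pro-morphism of towers is represented by a natural transformation after a strictly increasing reindexing of its source [BS, Proposition 3.4].
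- **(F2)** A natural transformation $X\to Y$ factors as a levelwise anodyne map $X\to X^+$ followed by a special fibration $X^+\to Y$. One successively factors the maps $X_n\to Y_n\times_{Y_{n-1}}X^+_{n-1}$ [BS, Definition 4.3]. If we use the small object argument at each step, countability of the terms is preserved.
- **(F3)** In the pro-category, levelwise anodyne maps have the left lifting property with respect to special fibrations [BS, Lemma 4.7].

Call a tower *admissible* if its terms are countable, simply connected Kan complexes. A pro-object is admissible if it is isomorphic to such a tower. Call a morphism *good* if it is isomorphic to a special fibration between admissible towers.

The limit of a countable well-ordered inverse system of admissible pro-objects is admissible. Indeed, pass to a cofinal sequence, make its maps levelwise by (F1), and take the diagonal tower.

For a pro-object $X$, let $LX=\lim_n|X_n|$, with the ordinary inverse limit topology. The functor $L$ preserves cofiltered limits and takes simplicial homotopies to homotopies. If $X$ is admissible, then $LX$ is a subspace of a countable product of countable CW complexes. It is therefore Tychonoff and has a countable network, so it is hereditarily Lindelöf.

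**Lemma 1.** *If $X\to Y$ is good, then $LX\to LY$ is an open surjection.*

*Proof.* A Serre fibration $p:E\to B$ over a CW complex is open. To see this, let $U\subset E$ be open, let $\chi:D\to B$ be a characteristic map, and suppose $\chi(d)=p(e)$ with $e\in U$. There is a lift of $\chi$ taking $d$ to $e$. Hence $\chi^{-1}(pU)$ is a neighbourhood of $d$.

Now take a special fibration between admissible towers. By induction, each $X_n\to Y_n$ is a Kan fibration. Thus $Y_n\times_{Y_{n-1}}X_{n-1}$ is a homotopy pullback of connected spaces over a simply connected space, and so is connected. The realized matching map is therefore a surjective Serre fibration, hence an open surjection.

Realization takes finite limits of countable simplicial sets to ordinary topological limits. Put $T_n=LY\times_{|Y_n|}|X_n|$, so that $T_{-1}=LY$. Each $T_n\to T_{n-1}$ is a base change of the realized matching map, so it is an open surjection. The same then holds for $LX=\lim T_n\to LY$. ∎

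The next lemma is a form of Shchepin's factorization theorem [Sh]. We include a proof.

**Lemma 2.** *Let $(S_\alpha)_{\alpha<\omega_1}$ be an inverse system of hereditarily Lindelöf spaces. Suppose that each $S_{\alpha+1}\to S_\alpha$ is an open surjection, and that $S_\lambda=\lim_{\alpha<\lambda}S_\alpha$ for limit $\lambda$. Put $S=\lim S_\alpha$. Then the projections $p_\alpha:S\to S_\alpha$ are open surjections, and every map $g$ from $S$ to a metric space factors continuously through some $p_\alpha$.*

*Proof.* The first assertion follows by transfinite induction. Call the basic open sets $p_\alpha^{-1}(U)$ cylinders.

Let $\mathcal U$ be a family of cylinders, with union $W$, and put $\alpha_0=0$. Given $\alpha_i$, choose a countable $\mathcal U_i\subset\mathcal U$ whose projections cover $p_{\alpha_i}(W)$. Then choose $\alpha_{i+1}>\alpha_i$ so that all members of $\mathcal U_i$ come from $S_{\alpha_{i+1}}$.

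Put $\delta=\sup\alpha_i$. The union of all the chosen cylinders is $p_\delta^{-1}(U)$ for some open $U$. Since $S_\delta=\lim_iS_{\alpha_i}$, we have $p_\delta(W)\subset\overline U$. As $p_\delta$ is open,

$$\overline W=\overline{p_\delta^{-1}(U)}=p_\delta^{-1}(\overline U).$$

In particular, a countable subfamily of $\mathcal U$ has union dense in $W$. So every disjoint family of nonempty open subsets of $S$ is countable, and the metric space $g(S)$ is separable.

Choose one $\delta$ such that $\overline{g^{-1}(V)}$ is a union of fibres of $p_\delta$ for every $V$ in a countable base of $g(S)$. These closed sets separate any two points with different $g$-values. So $g$ factors through the quotient map $p_\delta$. ∎

## 3. The shape equivalence

Fix a countable, simply connected Kan complex $K$. We construct inverse systems $(X_\alpha)$ and $(Y_\alpha)$ of admissible pro-objects, indexed by $\alpha<\omega_1$, and compatible maps $f_\alpha:X_\alpha\to Y_\alpha$. All successor bonding maps will be good.

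Start with $f_0=\mathrm{id}_K$, and take limits at limit ordinals. By (F3) and transfinite induction, maps into $X_\alpha$ or $Y_\alpha$ extend along levelwise anodyne maps.

For the successor step, use (F1) to present $f_\alpha$ as a natural transformation $f:X\to Y$ of admissible towers. Define, levelwise,

$$Y'=\{(x,\gamma)\in X\times Y^{\Delta^1}:\gamma(0)=f(x)\},$$

$$Q=\{(\kappa,\gamma)\in X^{\Delta^1}\times Y^{\Delta^1}:\gamma(0)=f\kappa(0),\ \gamma(1)=f\kappa(1)\}.$$

Their terms are countable Kan complexes. The tower $Y'$ is admissible, since it is levelwise equivalent to $X$. Let $X'$ be the tower of universal covers of the base point components of the terms of $Q$. It is also admissible.

Define $q:Y'\to Y$, $r:Y'\to X$, $p:X'\to X$ and $f':X'\to Y'$ by

$$q(x,\gamma)=\gamma(1),\quad r(x,\gamma)=x,\quad p(\kappa,\gamma)=\kappa(1),\quad f'(\kappa,\gamma)=(\kappa(0),\gamma).$$

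Then $qf'=fp$. The coordinate $\gamma$ is a homotopy $fr\simeq q$, and the coordinate $\kappa$ is a homotopy $rf'\simeq p$.

Use (F2) to factor $p$ and $q$ as

$$X'\to X_{\alpha+1}\xrightarrow{p}X_\alpha,\qquad Y'\to Y_{\alpha+1}\xrightarrow{q}Y_\alpha.$$

The new towers are admissible, and the new maps $p,q$ are good. By (F3), $f'$ extends to a map $f_{\alpha+1}$ with $qf_{\alpha+1}=f_\alpha p$. Extend $r$ to $r_\alpha:Y_{\alpha+1}\to X_\alpha$.

If $A\to A^+$ is anodyne, so is the inclusion of the cylinder on $A$, together with both ends of the cylinder on $A^+$, into the cylinder on $A^+$. The two homotopies therefore extend to homotopies

$$f_\alpha r_\alpha\simeq q,\qquad r_\alpha f_{\alpha+1}\simeq p.\tag{1}$$

This completes the recursion. Define topological spaces and a map by

$$\mathbf X=\lim_{\alpha<\omega_1}LX_\alpha,\qquad \mathbf Y=\lim_{\alpha<\omega_1}LY_\alpha,\qquad \mathbf f=\lim Lf_\alpha.$$

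Both spaces are Tychonoff. By Lemma 1, Lemma 2 applies to both. It also applies to homotopies into an ANR $P$, and to homotopies of homotopies, since these are maps into the metric spaces $P^{[0,1]}$ and $P^{[0,1]^2}$. We omit $L$ from the notation for maps.

**Proposition 3.** *The map $\mathbf f$ is a shape equivalence.*

*Proof.* A map $\mathbf X\to P$ comes from some $g:LX_\alpha\to P$. By (1), $gr_\alpha f_{\alpha+1}\simeq gp$. So $\mathbf f^*$ is surjective.

Suppose two maps $\mathbf Y\to P$ become homotopic on $\mathbf X$. By Lemma 2 they come from maps $g,g':LY_\alpha\to P$ with $gf_\alpha\simeq g'f_\alpha$. Then

$$gq\simeq gf_\alpha r_\alpha\simeq g'f_\alpha r_\alpha\simeq g'q.$$

So $\mathbf f^*$ is injective. ∎

## 4. A criterion for failure of (S)

Let $Z=(Z_n)$ be a tower of finite, simply connected simplicial sets. Let $\Gamma$ be a countable connected simplicial group. Pointwise multiplication makes

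$$\mathcal G=\operatorname{colim}_n\operatorname{Hom}_*(Z_n,\Gamma)$$

a discrete group. It maps to the group of free homotopy classes

$$\overline{\mathcal G}=\operatorname{colim}_n[\,|Z_n|,|\Gamma|\,]=[LZ,|\Gamma|\,].$$

The last equality is the usual continuity property for inverse limits of compact polyhedra [MS].

Let $B\Gamma$ be the diagonal of the nerve of $\Gamma$, and let $B\Gamma\to K$ be an anodyne map to a countable Kan complex. Then $K$ is simply connected. Moreover, $\overline{\mathcal G}$ is the fundamental group of $\operatorname{Map}(LZ,|K|)$ at the constant map.

**Proposition 4.** *Suppose that for every countable ordinal $\alpha\ge1$ there are elements $t_\beta\in\mathcal G$, $\beta\le\alpha$, satisfying (R), such that $t_0$ and $t_\alpha$ do not commute in $\overline{\mathcal G}$. Then the map $\mathbf f$ constructed from $K$ is not a strong shape equivalence.*

*Proof.* For a pro-object $X$, define a simplicial set $\Phi X$ by

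$$(\Phi X)_k=\operatorname{Hom}(Z\wedge\Delta^k_+,X).$$

The functor $\Phi$ preserves limits and path objects. It takes the map $X'\to Q$ of Section 3 to an isomorphism, because each $Z_n\wedge\Delta^k_+$ is simply connected. Evaluation gives a map $B\mathcal G\to\Phi K$. The loop corresponding to $g\in\mathcal G$ represents the class of $g$ in $\overline{\mathcal G}$.

The homotopies (1) for $\alpha=0$ give two homotopies from $r_0f_1$ to $p=qf_1$. Traverse one backwards and then the other. This gives a self-homotopy $\tau$ of the projection $LX_1\to|K|$, which we pull back to all later stages and to $\mathbf X$.

Suppose (S) holds. Replace $|K|$ by a homotopy equivalent ANR. There is a self-homotopy $\sigma$ of the projection $\mathbf Y\to|K|$ whose pullback to $\mathbf X$ is homotopic to $\tau$ relative to the ends. By Lemma 2, both $\sigma$ and this last homotopy are defined at some stage $\alpha\ge1$. Choose $(t_\beta)_{\beta\le\alpha}$ as in the hypothesis, and put

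$$H_\beta=\langle t_\gamma:\beta\le\gamma\le\alpha\rangle,\qquad G_\beta=\langle t_\gamma t_\delta t_\gamma^{-1}:\beta\le\gamma<\delta\le\alpha\rangle\subset H_\beta.$$

For $\beta<\alpha$, conjugation by $t_\beta$ gives a map $\rho:BH_{\beta+1}\to BG_\beta$. By (R), its restriction to $BG_{\beta+1}$ is the inclusion. Since $t_\beta\in H_\beta$, there is a simplicial homotopy $h$ in $BH_\beta$ from $\rho$ to the inclusion. The track of the vertex under $h$ is $t_\beta^{\pm1}$.

We define maps

$$a_\beta:BG_\beta\to\Phi X_\beta,\qquad b_\beta:BH_\beta\to\Phi Y_\beta\qquad(\beta\le\alpha)$$

that commute with the bonding maps and satisfy $f_\beta a_\beta=b_\beta|BG_\beta$.

- For $\beta=0$, restrict $B\mathcal G\to\Phi K$.
- At a limit ordinal, restrict the earlier maps and use that $\Phi$ preserves limits.
- At a successor, the pair $(a_\beta\rho,\,b_\beta h)$ maps $BH_{\beta+1}$ to $\Phi Y'$. The constant path at $a_\beta$, together with $b_\beta h$, maps $BG_{\beta+1}$ to $\Phi Q=\Phi X'$. These two maps are compatible with $f'$, $p$ and $q$. Compose them with $Y'\to Y_{\beta+1}$ and $X'\to X_{\beta+1}$.

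The vertex of $BG_\alpha$ now gives a map $x:LZ\to LX_\alpha$. The edge $t_\alpha$ of $BH_\alpha$ gives a self-homotopy $\lambda$ of $f_\alpha x$, whose projection to $|K|$ represents $t_\alpha$. By the definition of $a_1$, the pullback of $\tau$ along $x$ represents $t_0^{\pm1}$. Hence so does the pullback of $\sigma$ along $f_\alpha x$.

The map $(z,u,v)\mapsto\sigma(\lambda(z,u),v)$ is thus a torus in $\operatorname{Map}(LZ,|K|)$ whose two circles represent $t_\alpha$ and $t_0^{\pm1}$. These elements therefore commute in $\overline{\mathcal G}$, a contradiction. ∎

## 5. Construction of the group elements

### 5.1. A multiplication with essential iterates

As in Kahn's example [K], we use the Adams map to keep arbitrarily long composites essential. Let $K(1)$ be Morava K-theory at the prime $3$. It satisfies the Künneth formula.

The mod $3$ Moore spectrum $V$ has nonzero $K(1)$-homology and a split surjection $V\wedge V\to V$. It also has a $K(1)$-equivalence $\Sigma^4V\to V$ [A]. Put $M=S^8\cup_3e^9$. By Freudenthal's theorem, each arrow in

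$$\Sigma^{16}(V\wedge V)\to\Sigma^{16}V\to\Sigma^{12}V\to\Sigma^8V$$

is realized by a pointed map of spaces. Their composite

$$\mu:M\wedge M\to M$$

is surjective on reduced $K(1)$-homology.

We need finite simplicial models $\mu_n:M_{n+1}\wedge M_{n+1}\to M_n$ of $\mu$. Let $M_n$ be the nerve of the face poset of a triangulation $S_n$ of $M$, with the base point as a vertex. Choose $S_{n+1}$ so fine that, for any two of its vertices $v,w$, the set $\mu(\operatorname{St}v\times\operatorname{St}w)$ lies in the open star of a vertex $\varphi(v,w)$ of $S_n$. The assignment

$$(s,s')\mapsto\{\varphi(v,w):v\in s,\ w\in s'\}$$

is an order-preserving map of face posets. It sends the wedge to the base point, and it induces the required simplicial approximation $\mu_n$.

### 5.2. The tower $Z$

A *dyadic interval of level $n$* is an interval $I=[j2^{-n},(j+1)2^{-n})\subset[0,1)$. Write $l(I)$ for its left endpoint and put $M_I=M_n$. Write $J<I$ if $J$ lies entirely to the left of $I$. Set

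$$Z_n=\prod_{\operatorname{level}(I)=n}M_I.$$

The bonding map $Z_{n+1}\to Z_n$ applies $\mu_n$ to the two halves of each interval.

For a dyadic rational $a\in[0,1)$, let $I_1<\dots<I_k$ be the maximal dyadic intervals in $[0,a)$. Put

$$E_a=M_{I_1}\wedge\dots\wedge M_{I_k},\qquad E_0=S^0.$$

Let $a\le b<1$ be multiples of $2^{-n}$. The intervals $I_1,\dots,I_k$, together with the level-$n$ intervals in $[a,b)$, partition $[0,b)$. Repeatedly merging two halves by the maps $\mu_j$ gives a simplicial map

$$Z_n\times E_a\to E_b,\qquad(z,e)\mapsto c_{ba}(z)e.$$

The result does not depend on the order of the merges, since the binary tree fixes the bracketing. These maps are compatible with the bonding maps of $Z$, and

$$c_{aa}(z)=\mathrm{id},\qquad c_{db}(z)\,c_{ba}(z)=c_{da}(z).$$

If $a<b$, then $c_{ba}(*)$ is constant at the base point.

Let $F_a$ be Milnor's free simplicial group on $E_a$, with the base point as identity, so that $|F_a|\simeq\Omega\Sigma|E_a|$. Extend the maps $c_{ba}(z)$ to homomorphisms $F_a\to F_b$, degree by degree.

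### 5.3. The automorphisms

Put $V_n=\prod_{\operatorname{level}(I)\le n}F_{l(I)}$, with coordinates $y_I$. In the following formulas $z\in Z_n$ is a parameter. Every factor in a formula for the $I$-coordinate is first carried into $F_{l(I)}$ by the appropriate $c(z)$.

For $J$ of level at most $n$, define automorphisms $T_J$ and $D$ of $Z_n\times V_n$ over $Z_n$ by

$$(T_Jy)_I=\begin{cases}y_J\,y_I&\text{if }J<I,\\ y_I&\text{otherwise,}\end{cases}\qquad\qquad(Dy)_I=y_{\hat I}^{-1}\,y_I.$$

Here $\hat I$ is the parent of $I$, and $D$ leaves the coordinate of $[0,1)$ unchanged. Both maps are invertible because the formulas are triangular. Regard

$$t_J=D\,T_J\,D^{-1}$$

as a simplicial map $Z_n\to\operatorname{Aut}(V_n)$. It is pointed, because $T_J$ is the identity at $z=*$.

The purpose of $D$ is to make $t_J$ independent of $n$. If $I$ has level $n+1$, then $J<I$ if and only if $J<\hat I$. So $T_J$ leaves $y_{\hat I}^{-1}y_I$ unchanged. Thus $t_J$ at level $n+1$ is obtained from $t_J$ at level $n$ by the inclusion

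$$\operatorname{Aut}(V_n)\to\operatorname{Aut}(V_{n+1}),\qquad g\mapsto g\times\mathrm{id}.$$

Let $\Gamma$ be the simplicial subgroup of $\operatorname{colim}_n\operatorname{Aut}(V_n)$ generated by the images of all the $t_J$. It is countable. It is connected because the $Z_n$ are connected and the $t_J$ are pointed. Each $t_J$ is an element of $\mathcal G$.

**Lemma 5.** *If $J<J'<J''$, then $t_J$ commutes with $t_{J'}t_{J''}t_{J'}^{-1}$.*

*Proof.* Direct substitution shows that $T_{J'}T_{J''}T_{J'}^{-1}$ replaces $y_I$ by $y_{J''}\,y_{J'}^{-1}\,y_I$ when $J''<I$. It fixes all other coordinates, including $y_J$. The map $T_J$ multiplies each of $y_{J'},y_{J''},y_I$ on the left by $y_J$. The two maps commute because $(gu)(gv)^{-1}(gw)=g\,uv^{-1}w$. ∎

**Lemma 6.** *For $J=[0,\frac14)$ and $J'=[\frac12,\frac34)$, the elements $t_J$ and $t_{J'}$ do not commute in $\overline{\mathcal G}$.*

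*Proof.* Suppose they do. By compactness, $t_Jt_{J'}\simeq t_{J'}t_J$ as maps $|Z_n|\to|\operatorname{Aut}(V_n)|$ for some $n\ge2$. Conjugating by $D$ gives $T_JT_{J'}\simeq T_{J'}T_J$.

Let $e$ be the non-base point of $E_0$. Apply both maps to the vertex $y$ with $y_J=e$ and all other coordinates $1$, and read off the coordinate of $[\frac34,1)$. The results are $c$ and $c^2$, where

$$c:Z_n\to E_{3/4}\subset F_{3/4},\qquad c(z)=c_{3/4,\,0}(z)e.$$

So $c\simeq c^2$, and $c$ is null-homotopic in $F_{3/4}$. The inclusion $E_{3/4}\subset F_{3/4}$ has a left homotopy inverse after suspension. Hence $Z_n\to E_{3/4}$ is zero on reduced $K(1)$-homology.

But this map is the stably split projection from $Z_n$ to the smash product of some of its factors, followed by smash products of copies of $\mu$ and identity maps. It is therefore surjective on reduced $K(1)$-homology. That homology is nonzero for $E_{3/4}\simeq M\wedge M$, a contradiction. ∎

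**Proof of Theorem A.** Let $\alpha\ge1$ be countable. Put $J_0=[0,\frac14)$ and $J_\alpha=[\frac12,\frac34)$. Choose dyadic intervals $J_\beta\subset[\frac14,\frac12)$, for $0<\beta<\alpha$, with $J_\beta<J_\gamma$ whenever $\beta<\gamma$. To do so, embed $\alpha+1$ in $(\frac14,\frac12)$ preserving order, and choose an interval between each point and its successor.

By Lemmas 5 and 6, the elements $t_\beta=t_{J_\beta}$ satisfy the hypothesis of Proposition 4. The tower $Z$ and the group $\Gamma$ do not depend on $\alpha$. Propositions 3 and 4 now prove the theorem. ∎

## 6. Compact spaces

This section is independent of Sections 2–5. The *trace* of a free homotopy between pointed maps is the loop described by the base point.

**Lemma 7.** *Let $(X_n)$ be a pointed tower of finite connected complexes. Put $\Lambda=\pi_1X_0$, and let $\Lambda_n$ be the image of $\pi_1X_n$ in $\Lambda$. Let $J_n\subset\Lambda$ consist of the images of the traces of self-homotopies of the bonding maps $X_N\to X_n$, for all $N\ge n$. Then there is $n_0$ such that, for every $m\ge n_0$, the set $J_{n_0}$ meets only finitely many cosets $\Lambda_mh$.*

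*Proof.* We first show that $\operatorname{colim}_nH^*(X_n;\mathbb Z\Lambda)\ne0$. We may assume that the bonding maps are cellular. Let $C_n$ be the cellular chain complex of the pullback to $X_n$ of the universal cover of $X_0$. It is a bounded complex of finitely generated free $\mathbb Z\Lambda$-modules, and so is its dual $C_n^\vee$.

If $\operatorname{colim}C_n^\vee$ were acyclic, the map from $C_0^\vee$ to it would be null-homotopic. By finite generation, some $C_0^\vee\to C_n^\vee$ would be null-homotopic. Its dual $C_n\to C_0$ would then be null-homotopic, although it is nonzero on $H_0$.

So we can choose $n_0$ and $u\in H^*(X_{n_0};\mathbb Z\Lambda)$ whose images $u_n$ are nonzero for all $n\ge n_0$. Since $X_n$ is finite,

$$H^*(X_n;\mathbb Z\Lambda)=\bigoplus_{\Lambda_nh}H^*(X_n;\mathbb Z[\Lambda_nh]).$$

Let $S_n\subset\Lambda$ be the union of the cosets on which $u_n$ has a nonzero component. It is a nonempty finite union of cosets. By naturality, $S_{n+1}\subset S_n$.

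Suppose $t\in J_{n_0}$ comes from a self-homotopy defined on $X_N$. Then $t$ centralizes $\Lambda_N$, so left multiplication by $t$ is an automorphism of the coefficient system on $X_N$. By homotopy invariance of cohomology with local coefficients, it fixes $u_N$. Hence $tS_N=S_N$.

Let $F\subset J_{n_0}$ be finite. Choose $N\ge m$ that works for all elements of $F$, and choose $h\in S_N$. Then $Fh\subset S_N\subset S_m$. So the number of cosets of $\Lambda_m$ that meet $F$ is at most the number in $S_m$, which does not depend on $F$. ∎

**Proposition 8.** *Let $(Y_n,X_n)$ be a pointed tower of pairs of connected compact polyhedra, with all bonding maps denoted by $q$. Suppose there are maps $r_n:Y_{n+1}\to X_n$ that equal $q$ on $X_{n+1}$ and are freely homotopic to $q$ in $Y_n$. Then for every $j$ there are $N>j$ and a map $Y_N\to X_j$ that equals $q$ on $X_N$ and is pointed homotopic to $q$ in $Y_j$.*

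*Proof.* Let $t_k\in\pi_1Y_k$ be the trace of the given homotopy, oriented so that

$$r_{k*}(\gamma)=t_k\,q_*(\gamma)\,t_k^{-1}\quad\text{in }\pi_1Y_k\qquad(\gamma\in\pi_1Y_{k+1}).\tag{2}$$

Take $n_0$ from Lemma 7 and put $m=n_0+1$. For $k\ge m$, let $\theta_k:\pi_1Y_k\to\Lambda$ be induced by

$$Y_k\to Y_m\xrightarrow{r_{n_0}}X_{n_0}\to X_0.$$

On $X_k$ this composite is the bonding map. Put $s_k=\theta_k(t_k)$. The homotopy $r_k\simeq q$ restricts to a self-homotopy on $X_{k+1}$, so $s_k\in J_{n_0}$. Applying $\theta_k$ to (2) gives

$$s_k\,(\operatorname{im}\theta_{k+1})\,s_k^{-1}\subset\Lambda_m.\tag{3}$$

By Lemma 7 there are $l>k\ge m$ with $s_ks_l^{-1}\in\Lambda_m$. By (3), $s_ks_ls_k^{-1}\in\Lambda_m$. Therefore

$$s_k=(s_ks_ls_k^{-1})(s_ks_l^{-1})\in\Lambda_m.$$

Using (3) again, $\operatorname{im}\theta_{k+1}\subset\Lambda_m=\theta_m(\operatorname{im}\pi_1X_m)$.

The composite of $\theta_m$ with $\pi_1X_0\to\pi_1Y_0$ differs from $q_*$ by a fixed conjugation. It follows that the image of $\pi_1Y_{k+1}$ in $\pi_1Y_0$ lies in the image of $\pi_1X_m$, hence in that of $\pi_1X_0$.

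Apply this conclusion to the tower starting at $j+1$. For large $k$, the image of $t_k$ in $\pi_1Y_{j+1}$ comes from $\pi_1X_{j+1}$. Homotope $qr_k:Y_{k+1}\to X_{j+1}$ within $X_{j+1}$, dragging the base point around a loop that cancels this trace. We obtain a map $r'$ that is pointed homotopic to $q$ in $Y_{j+1}$. Then, in $Y_j$,

$$r_jq\simeq_*r_jr'=qr'\simeq_*q.$$

So $r_jq:Y_{k+1}\to X_j$ is the required map. ∎

**Proof of Theorem B.** We may assume $X\neq\emptyset$. Replace $Y$ by the reduced mapping cylinder at $x$, so that $X\subset Y$. We use these standard facts from [MS].

- The pair $(Y,X)$ is the limit of an inverse system of compact polyhedral pairs $(Y_a,X_a)$, and such systems compute pointed and unpointed shape.
- *Morita's lemma.* A levelwise map is a pro-isomorphism exactly when, for each $a$, there are $b\ge a$ and a morphism $Y_b\to X_a$ making both triangles commute.
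- Shape dimension is a shape invariant. It is at most $d$ exactly when every term of the system receives a bonding map that deforms into its $d$-skeleton.

By Morita's lemma and homotopy extension, every index $a$ starts a subtower with maps $r_n$ as in Proposition 8, except that its terms may be disconnected. For any compatible choice of base points in its terms $X_n$, the proposition applies to the base point components. If $X$ is connected, so is $Y$, and Morita's lemma in the pointed homotopy category gives part 1.

For part 2, we first prove:

**(∗)** For every $a$ and $i\ge0$ there is $b\ge a$ such that every map $(D^i,S^{i-1})\to(Y_b,X_b)$, pushed into $Y_a$, deforms into $X_a$ relative to $S^{i-1}$.

Use a subtower starting at $a$. The case $i=0$ follows from $r_0\simeq q$. For $i\ge1$, let $W_n$ be the set of points $w\in X_n$ for which

$$\pi_i(Y_n,X_n,w)\to\pi_i(Y_0,X_0,qw)$$

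is nontrivial. This set is a union of components, so it is compact, and $qW_{n+1}\subset W_n$. If all the $W_n$ are nonempty, choose compatible base points in them.

The boundary of any element of $\pi_i(Y_n,X_n)$ dies in $Y_n$, and hence, by $r_{n-1}$, in $X_{n-1}$. So the image of that element at stage $n-1$ comes from $\pi_iY_{n-1}$. By Proposition 8, this group maps into the image of $\pi_iX_0$ when $n$ is large. This contradicts the choice of base points. Some $W_n$ is therefore empty, which proves (∗).

Let $d$ be the shape dimension of $X$ and $Y$, and fix $a$. Apply (∗) cell by cell in dimensions $0,\dots,d+1$. This gives $b\ge a$ such that $Y_b\to Y_a$ is homotopic, relative to $X_b$, to a map sending $Y_b^{(d+1)}$ into $X_a$.

Choose $c\ge b$ so that $q:Y_c\to Y_b$ deforms into $Y_b^{(d)}$. Take $q$ to be a cellular map of pairs, and take the deformation cellular. On $X_c^{(d)}$ the deformation stays in $Y_b^{(d+1)}$. Reverse it there, using homotopy extension inside $Y_b^{(d+1)}$. This shows that $q$ deforms into $Y_b^{(d+1)}$ relative to $X_c^{(d)}$.

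Finally, choose $e\ge c$ so that $X_e\to X_c$ deforms into $X_c^{(d)}$, and extend that deformation over $Y_e$. Combining the three steps, the bonding map $(Y_e,X_e)\to(Y_a,X_a)$ is homotopic, as a map of pairs, to a map into $X_a$.

The data in (S) form a map to $P$ from

$$W=Y\times\{0,1\}\cup X\times[0,1].$$

Up to homotopy, this map factors through the corresponding subspace of $Y_a\times[0,1]$ for some $a$. The deformation just constructed shows that it is homotopic to a map that extends over $Y\times[0,1]$. By Borsuk's homotopy extension theorem, the original map extends as well. This proves (S). ∎
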